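# Monodic first-order temporal logic over the real line is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hodkinson, Wolter and Zakharyaschev proved in 2000 that the standard monodic fragments of first-order temporal logic are decidable over many flows of time. Over the real line their proof required finite first-order domains, and the unrestricted case was left open. We prove decidability in that case, with optimal complexity. The one-variable, monadic and two-variable monodic fragments are EXPSPACE-complete over ℝ, and the guarded one is 2EXPTIME-complete. The same bounds follow over ℚ and over all linear orders, where the one-variable case was only known to lie between EXPSPACE and 2EXPTIME. The main tools are a Baire-category construction of saturated shuffles and a bound on the nesting depth of models.

## 1. Introduction

We consider first-order logic with constants, without equality or function symbols, extended by the strict connectives $\mathsf U$ and $\mathsf S$. A model over a linear order has a nonempty domain and assigns to each instant a structure on that domain. Constants are rigid. The formula $\alpha\,\mathsf U\,\beta$ holds at $s$ if $\beta$ holds at some $u>s$ and $\alpha$ holds throughout $(s,u)$. The connective $\mathsf S$ is the mirror image.

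A sentence is *monodic* if each subformula beginning with $\mathsf U$ or $\mathsf S$ has at most one free variable. It is *satisfiable* if it holds at some instant of some model. The one-variable fragment is a notational variant of the product of propositional temporal logic with S5.

### Previous results

- Hodkinson, Wolter and Zakharyaschev [11] proved that the monadic, two-variable and guarded monodic fragments are decidable over ℕ, ℤ, ℚ and first-order definable classes of linear orders. Over ℝ they proved this only for finite domains, leaving arbitrary domains open. See also [4].
- Hodkinson [9] proved 2EXPTIME-completeness of the guarded monodic fragments over ℚ and over all linear orders. His result over ℝ also requires finite domains.
- Hodkinson, Kontchakov, Kurucz, Wolter and Zakharyaschev [10] proved EXPSPACE-completeness of the one-variable, monadic and two-variable monodic fragments over ℕ. They also proved EXPSPACE-hardness over every class of orders containing one with an infinite ascending sequence. This needs only one variable and the operator "always in the future".
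- For the product of S5 with the tense logic of all linear orders, the known bounds were EXPSPACE-hardness and membership in 2EXPTIME [10, 15]. See also [8, §1.2].

To my knowledge, neither the problem over ℝ nor this complexity gap has since been resolved.

### New results

In Section 3 we associate with a monodic sentence $\varphi$ a family of classical first-order sentences $\mathrm{real}_a$. Testing their satisfiability is a version of the usual test for realisability of state candidates [11].

**Theorem 1.** Satisfiability of a monodic sentence $\varphi$ over $(\mathbb R,<)$, with arbitrary domains, is decidable in deterministic space $2^{\mathrm{poly}(|\varphi|)}$, given an oracle for satisfiability of the sentences $\mathrm{real}_a$.

**Theorem 2.** Over each of ℝ, ℚ and the class of all linear orders, satisfiability with arbitrary domains is

1. EXPSPACE-complete for the one-variable, monadic and two-variable monodic fragments;
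2. 2EXPTIME-complete for the guarded monodic fragment.

The upper bounds also hold over every class of linear orders defined by a first-order sentence. Moreover, the modal logic K4.3 × S5 is EXPSPACE-complete.

Over ℝ, decidability itself is new. For the other flows the EXPSPACE upper bounds are new, while part 2 is due to [9]. All the lower bounds are known.

### Method

We share the product viewpoint that Demri and Wałęga [3] use for standpoint LTL. They view a family of traces as a product with S5 and check each time slice with an oracle. They then put the local models into a normal form that allows them to be glued, and search for a model on the fly. Their gluing is over ℕ and forbids temporal operators under the S5 modalities. We glue intervals of time, which requires a different normal form.

Two difficulties arise over ℝ. First, the domain may have to be uncountable, as with "at every instant some individual satisfies $P$ for the last time". Second, each individual can make its own topological demand, for instance that a proposition hold throughout some Cantor set. We show that every such demand is secured by fixing the model on a meagre set. Countably many meagre sets can be moved apart, so the demands can be met simultaneously (Section 4).

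Section 5 then follows the condensation method of Läuchli and Leonard [14] and Burgess and Gurevich [1]. Our edges and operations adapt Reynolds's mosaics and tactics [16]. Section 6 bounds the nesting depth using Green's relations, which were applied to countable words in [2]. The proof of Theorem 1 uses the following two results.

**Fact R** (Reynolds [16]). Satisfiability of propositional $\mathsf U,\mathsf S$-formulas over ℝ is in PSPACE.

**Fact J** (Jecker [12]). If the monoid $(\{1,\dots,\ell\},\max)$ embeds in the monoid of binary relations on a $d$-element set, then $\ell\le(d^2+d+2)/2$.

## 2. Runs, words and summaries

Fix $m$ *tests*. Test $i$ consists of three Boolean variables $\theta_i,\alpha_i,\beta_i$ and is marked either $\mathsf U$ or $\mathsf S$. A *type* is a valuation of these $3m$ distinct variables, also viewed as a set of literals. Let $T$ be the set of types.

A *segment* is a linear order isomorphic to $[0,1]$. Let $r$ map a segment to $T$, and let $(\theta,\alpha,\beta)$ be a $\mathsf U$-test. For $s<t$ define:

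- $F(s,t)$: for some $u\in(s,t]$, $\beta$ holds at $u$ and $\alpha$ holds throughout $(s,u)$;
- $K(s,t)$: $\alpha$ holds throughout $(s,t]$;
- $f_{s,t}(z)=F(s,t)\vee(K(s,t)\wedge z)$.

For $s<t<u$ we have $F(s,u)=F(s,t)\vee(K(s,t)\wedge F(t,u))$ and $K(s,u)=K(s,t)\wedge K(t,u)$. Hence $f_{s,u}=f_{s,t}\circ f_{t,u}$.

We call $r$ a *run* if every $\mathsf U$-test satisfies

$$\theta(s)=f_{s,t}(\theta(t))\quad\text{for all }s<t,\tag{1}$$

and every $\mathsf S$-test satisfies the mirror condition. By the composition law, it suffices to check (1) when $t$ is the last point. Runs are closed under restriction to subsegments, and under concatenation at a shared endpoint where their types agree.

An *edge* is a triple $(\sigma,X,\tau)$, where $\sigma,\tau\in T$ and $X$ is a set of literals. The edge of a run consists of its first type, the literals true at some interior point, and its last type. Let $E$ be the set of all edges and put $N=|E|=2^{12m}$. Concatenation of runs corresponds to the associative partial product

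$$(\sigma,X,\tau)(\tau,Y,\upsilon)=(\sigma,X\cup\tau\cup Y,\upsilon).$$

**Lemma 3 (substitution).** Let $r$ be a run, and let $(I_j)$ be a family of subsegments with pairwise disjoint interiors. Replace each $r|I_j$ by a run with the same edge. The result $r'$ is a run with the same edge as $r$.

*Proof.* The edge is clearly unchanged. By symmetry it suffices to consider a $\mathsf U$-test.

The edge of a run on $[p,q]$ determines $K(p,q)$. It also determines $F(p,q)$. Indeed, if $K(p,q)$ fails then $F(p,q)=\theta(p)$, and otherwise $F(p,q)$ says that $\beta$ occurs in $(p,q]$.

Call a point *outer* if it is interior to no $I_j$. Let $s<t$ be outer. Then $(s,t)$ is a union of outer points and whole interiors of segments $I_j$. So the same literals occur in $(s,t)$ under $r$ and $r'$, and $K(s,t)$ is unchanged.

Suppose that $u$ witnesses $F(s,t)$ for $r$. If $u$ is outer, it is also a witness for $r'$. Otherwise $u$ is interior to some $I_j=[p,q]\subseteq[s,t]$. Then $F(p,q)$ holds, and either $s=p$ or $K(s,p)$ holds. These facts transfer to $r'$ and give $F(s,t)$ there. The converse is proved in the same way.

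Thus $r'$ satisfies (1) for outer pairs. It also satisfies (1) for pairs within one $I_j$. Every interval splits into at most three intervals of these two kinds, so the composition law finishes the proof. ∎

A *letter* is a nonempty subset of $T$. Fix a set $A$ of letters. A *word* is a map $w$ from a segment to letters whose interior values lie in $A$. Words are considered up to isomorphism. A run $r$ is *in* $w$ if $r(t)\in w(t)$ for all $t$. The word is *full* if for every $t$ and every $\tau\in w(t)$, some run in $w$ has $r(t)=\tau$. Restrictions of full words to subsegments are full.

The *summary* of $w$ is $h(w)=(a,M,b)$, where $a$ and $b$ are its first and last letters and $M$ is the set of edges of runs in $w$. For $s=(a,M,b)$ write $s^-=a$ and $s^+=b$. Write $s\le s'$ if the end letters agree and the edge set of $s$ is contained in that of $s'$.

A summary $(a,M,b)$ is *total* if every type in $a$ begins an edge of $M$ and every type in $b$ ends one. The summary of a full word is total, and so is any summary above a total one.

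Two words can be concatenated, identifying the common endpoint, if their letters there agree and belong to $A$. The edge sets then multiply. So the summaries form a finite semigroup $\mathcal S$, with a zero adjoined for undefined products. Nonzero products are monotone in each factor and preserve totality. Lemma 3 gives:

**(M)** If a word is changed on subsegments with disjoint interiors, and each new piece has summary at least that of the old piece, then the new word has summary at least that of the old word.

A *loop* is a summary $s$ with $s^-=s^+\in A$. Given a loop $s=h(u)$ and a letter $b$, concatenate $\omega$ copies of $u$ and add a last point with letter $b$. Write $s^\omega b$ for the summary of this word. By (M), it is independent of $u$ and monotone in $s$. Define $a\,s^{\omega^*}$ symmetrically.

Regrouping copies gives the following identities and their mirror images, whenever $s$ and $xy$ are loops and $k\ge1$:

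$$s(s^\omega b)=s^\omega b,\qquad (s^k)^\omega b=s^\omega b,\qquad (xy)^\omega b=x\big((yx)^\omega b\big).\tag{2}$$

## 3. From sentences to words

This section is a version of the quasimodel construction of [11].

Let $\varphi$ be a monodic sentence. For each subformula $\theta$ of $\top\,\mathsf U\,\varphi$ of the form $\alpha\,\mathsf U\,\beta$ or $\alpha\,\mathsf S\,\beta$, introduce a predicate $R_\theta$. It is unary if $\theta$ has a free variable and nullary otherwise. Let $\bar\psi$ result from $\psi$ by replacing its maximal temporal subformulas by these predicates.

For each such $\theta$, create one test whose three variables stand for $R_\theta(x),\bar\alpha(x),\bar\beta(x)$. For each constant $c$ of $\varphi$, create another test standing for $R_\theta(c),\bar\alpha(c),\bar\beta(c)$. Mark these tests with the connective of $\theta$. Let test 1 come from $\top\,\mathsf U\,\varphi$. There are $m=O(|\varphi|^2)$ tests.

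Each type $\tau$ now gives a first-order formula $\bar\tau(x)$, the conjunction of its literals. For a letter $a$, put

$$\mathrm{real}_a=\bigwedge_{\tau\in a}\exists x\,\bar\tau(x)\ \wedge\ \forall x\bigvee_{\tau\in a}\bar\tau(x).$$

Let $A$ be the set of letters $a$ for which $\mathrm{real}_a$ is satisfiable. Call a pair of letters $(a,b)$ *accepting* if all the $\alpha_i$ and $\beta_i$ are false in every type of $a\cup b$, and $\theta_1$ is true in every type of $a$.

**Lemma 4.** The sentence $\varphi$ is satisfiable over ℝ if and only if some full word has an accepting pair of end letters.

*Proof.* Suppose that $\varphi$ has a model. Interpret each $R_\theta$ as $\theta$, and let $r_d(t)$ be the type of the element $d$ at time $t$. Extend $r_d$ to $[-\infty,+\infty]$, making all $\alpha_i,\beta_i$ false at both ends. For a $\mathsf U$-test, put $\theta_i(+\infty)=0$ and $\theta_i(-\infty)=F(-\infty,+\infty)$. Treat $\mathsf S$-tests symmetrically. Each $r_d$ is a run, and $w(t)=\{r_d(t):d\text{ in the domain}\}$ is a full word as required.

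Conversely, let $w$ be such a word on $[-\infty,+\infty]$, and let $\mathcal R$ be the set of runs in it. Let $D$ be the disjoint union of $\mathcal R\times\mathbb N$ and the set of constants. For each real $t$, choose an at most countable model $\mathfrak A_t$ of $\mathrm{real}_{w(t)}$.

Define $\pi_t:D\to\mathfrak A_t$ by sending each constant to its value and mapping $\{r\}\times\mathbb N$ onto the elements of type $r(t)$. By fullness, $\pi_t$ is surjective. Pull all predicates back along $\pi_t$, and let each constant denote itself. Since there is no equality, $\pi_t$ preserves and reflects all first-order formulas.

For each $d\in D$ and each temporal subformula $\theta$, the truth values of $R_\theta(d),\bar\alpha(d),\bar\beta(d)$ along ℝ are those of one test of one run. For $d=(r,n)$ use the run $r$. For a constant, use its own test in any run. By (1), its mirror image and the endpoint conditions, these values obey the truth clause of the connective.

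By induction, every subformula $\psi$ is therefore equivalent to $\bar\psi$ in the resulting model. Finally, $\theta_1(-\infty)=1$ gives a real instant at which $\varphi$ holds. ∎

## 4. Saturated shuffles

By Cantor's theorem, ℝ is the unique nonempty dense, Dedekind complete, separable order without endpoints. We use two standard consequences.

- Replacing countably many points of ℝ by segments gives an order isomorphic to ℝ.
- If an open real interval is partitioned into singletons and segments, then only countably many parts are segments, and the ordered set of parts is isomorphic to ℝ.

A *palette* $P$ is a finite set consisting of at least one letter of $A$ and possibly some summaries with both end letters in $A$. Its members are called *colours*. For a letter $c$ put $c^-=c^+=c$. A *$P$-mix* is a map $\chi:\mathbb R\to P$ in which every colour occurs densely and each summary occurs only countably often. Mixes exist, since ℝ has arbitrarily many disjoint countable dense subsets.

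Fix a word $u_p$ with $h(u_p)=p$ for each summary $p\in P$. Given a mix $\chi$ and letters $a,b$, form the word $a\chi b$ as follows. Replace each $t\in\mathbb R$ by a *block*: a single point with letter $\chi(t)$, or a copy of $u_{\chi(t)}$. Then add endpoints with letters $a$ and $b$. By (M), $h(a\chi b)$ does not depend on the choice of the $u_p$.

We regard the restriction of a mix to a nonempty open interval as a mix, by identifying that interval with ℝ.

**Lemma 5 (meagre support).** Suppose that $a\chi b$ contains a run with edge $\varepsilon$. There is a meagre set $Z\subseteq\mathbb R$, on which $\chi$ takes every colour, with the following property. For every $P$-mix $\chi'$ agreeing with $\chi$ on $Z$, the word $a\chi'b$ contains a run with edge $\varepsilon$.

*Proof.* Let $r$ be the given run. Being a run with edge $\varepsilon$ is a first-order property of a $T$-labelled segment. Let $k$ be its quantifier rank. Write $\equiv_k$ for agreement on all sentences of rank at most $k$. This relation has finitely many classes.

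For $t\in\mathbb R$, let the *label* $\lambda(t)$ consist of $\chi(t)$ and the $\equiv_k$-class of $r$ on block $t$. Call a nonempty open interval *homogeneous* if each label occurring in it occurs densely in it. Every nonempty open interval contains a homogeneous one: take a subinterval with the fewest labels. Hence the union $O$ of all homogeneous intervals is open and dense. Overlapping homogeneous intervals have the same labels, so each connected component of $O$ is homogeneous.

Choose a countable set $Z_0$ containing a dense subset of each fibre of $\lambda$. Put $Z=(\mathbb R\setminus O)\cup Z_0$. This set is meagre and contains points of every colour.

Let $\chi'$ be a mix agreeing with $\chi$ on $Z$. For $t\in Z$ put $t^*=t$. For $t\notin Z$ choose $t^*$ in the same component of $O$ with $\chi(t^*)=\chi'(t)$, which is possible because every colour is dense. Define a labelling $r'$ of $a\chi'b$ by putting on block $t$ a copy of $r$ on block $t^*$, and keeping the two endpoint types. Each value of $r'$ belongs to the letter at that point. Put $\lambda'(t)=\lambda(t^*)$.

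On a component $V$ of $O$, the maps $\lambda$ and $\lambda'$ take the same set of values. Each takes every one of these values densely; for $\lambda'$ this is ensured by $Z_0$. By back-and-forth, Duplicator wins the $k$-round Ehrenfeucht–Fraïssé game between $(V,\lambda)$ and $(V,\lambda')$. Blocks with equal labels are $\equiv_k$-equivalent. Combining the strategies shows that the parts of $r$ and $r'$ over $V$ are $\equiv_k$-equivalent.

The blocks outside $O$ are unchanged, and $\equiv_k$ is preserved by ordered sums. Hence $r\equiv_k r'$, so $r'$ is a run with edge $\varepsilon$. ∎

The next lemma is a classical fact about category. We include a proof.

**Lemma 6.** If $Z,Y\subseteq\mathbb R$ are meagre, some order automorphism $\gamma$ of ℝ satisfies $\gamma(Z)\cap Y=\emptyset$.

*Proof.* Enlarging the sets, assume that $Z=\bigcup_n C_n$ and $Y=\bigcup_n C'_n$ are increasing unions of compact nowhere dense sets. Their complements are dense by Baire's theorem. We build a chain of finite strictly increasing partial maps $\gamma$ from $\mathbb R\setminus Z$ to $\mathbb R\setminus Y$.

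At stage $n$, first extend the map so that its domain and range both meet the $n$-th rational interval, and so that $C_n$ lies between the least and greatest points of its domain. Then, for each pair $x<x'$ of consecutive domain points, choose

- $x<u<u'<x'$ outside $Z$ with $C_n\cap[x,x']\subseteq(u,u')$;
- $\gamma(x)<v<v'<\gamma(x')$ outside $Y$ with $[v,v']\cap C'_n=\emptyset$.

The first choice is possible because $C_n$ is closed and omits $x,x'$. The second is possible because $C'_n$ is nowhere dense. Add $u\mapsto v$ and $u'\mapsto v'$.

The union of the chain is an isomorphism between dense subsets of ℝ, so it extends to an automorphism $\gamma$. By construction, $\gamma(C_n)\cap C'_n=\emptyset$ for every $n$. Since the unions are increasing, $\gamma(Z)\cap Y=\emptyset$. ∎

Let $\mathrm{Sh}(a,P,b)$ be the triple $(a,M,b)$, where $M$ is the union of the edge sets of $h(a\chi b)$ over **all** $P$-mixes $\chi$. We now show that a single mix attains this union on every interval.

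**Proposition 7 (saturation).** Every palette $P$ has a mix $\chi$ such that

$$h\big(a\,(\chi|J)\,b\big)=\mathrm{Sh}(a,P,b)$$

for all letters $a,b$ and all nonempty open intervals $J\subseteq\mathbb R$.

*Proof.* Let $M$ be the edge set of $\mathrm{Sh}(T,P,T)$. The edges of $\mathrm{Sh}(a,P,b)$ are those of $M$ that begin in $a$ and end in $b$. If $M$ is empty, any mix will do.

Otherwise, for each $\varepsilon\in M$ choose a mix $\chi_\varepsilon$ admitting a run with edge $\varepsilon$, and a set $Z_\varepsilon$ from Lemma 5. Enumerate as $(\varepsilon_n,J_n)$ all pairs consisting of an edge in $M$ and a nonempty open interval with rational endpoints. By Lemma 6, we can successively choose order isomorphisms $\gamma_n:\mathbb R\to J_n$ such that $\gamma_n(Z_{\varepsilon_n})$ avoids the meagre set

$$\mathbb Q\cup\bigcup_{i<n}\gamma_i(Z_{\varepsilon_i}).$$

Fix a letter $c\in P$. Put $\chi(\gamma_n(z))=\chi_{\varepsilon_n}(z)$ for $z\in Z_{\varepsilon_n}$, and give all remaining points the colour $c$. Every $J_n$ contains every colour, and summaries occur only countably often. So $\chi$ is a mix.

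The mix $\chi\circ\gamma_n$ agrees with $\chi_{\varepsilon_n}$ on $Z_{\varepsilon_n}$, so it admits a run with edge $\varepsilon_n$. This proves the claim for intervals with rational endpoints.

Now let $J$ be arbitrary and let $\chi'$ be any mix. Cut $J$ at an increasing ℤ-indexed sequence of rationals tending to its two ends. All rationals have colour $c$. So the interior of $a(\chi|J)b$ is a ℤ-indexed concatenation of words with summary $\mathrm{Sh}(c,P,c)$.

Cut $\chi'$ in the same way at points of colour $c$. Its pieces have summaries at most $\mathrm{Sh}(c,P,c)$. By (M), $h(a\chi'b)\le h(a(\chi|J)b)$. Since $\chi'$ was arbitrary, the claim follows. ∎

Call such a mix *saturated*. The proposition shows in particular that $\mathrm{Sh}(a,P,b)$ is a summary.

Let $c\in P$ be a letter, let $p\in P$ be a summary, and put $e=\mathrm{Sh}(c,P,c)$. Cutting a saturated mix at one block, or along a sequence of points of colour $c$, gives

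$$\mathrm{Sh}(a,P,b)=\mathrm{Sh}(a,P,c)\,\mathrm{Sh}(c,P,b)=\mathrm{Sh}(a,P,p^-)\;p\;\mathrm{Sh}(p^+,P,b),\tag{3}$$

$$\mathrm{Sh}(a,P,c)=a\,e^{\omega^*},\qquad \mathrm{Sh}(c,P,b)=e^\omega b.\tag{4}$$

By (3), $e$ is idempotent.

**Lemma 8.** Every palette $P$ contains a palette $P'$ with $|P'|\le2N$ such that $\mathrm{Sh}(a,P,b)\le\mathrm{Sh}(a,P',b)$ for all letters $a,b$.

*Proof.* For each type belonging to a letter of $P$, put one such letter into $P'$. For each edge belonging to a summary of $P$, put one such summary into $P'$. Then $P'$ is a palette of size at most $|T|+|E|\le2N$.

Consider a run in $a\chi b$, where $\chi$ is a $P$-mix. Recolour each block whose colour is outside $P'$. For a point block, use a letter of $P'$ containing the run's type there. For a segment block, use a summary of $P'$ containing the run's edge there. The result is a $P'$-mix, and by Lemma 3 it admits a run with the same edge. ∎

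## 5. Generating full words

Call $(a,P,b)$ *admissible* if $\mathrm{Sh}(a',P,b')$ is total for all

$$a'\in\{a\}\cup\{p^+:p\in P\},\qquad b'\in\{b\}\cup\{p^-:p\in P\}.$$

In that case all these triples $(a',P,b')$ are admissible too.

Put $G_0=\emptyset$. Given $G_k$, let $B_{k+1}$ consist of the following summaries.

- **Limits:** all total summaries $e^\omega b$ and $a\,e^{\omega^*}$, where $e\in G_k$ is idempotent.
- **Shuffles:** all $\mathrm{Sh}(a,P,b)$, where $P\subseteq A\cup G_k$ is a palette, $|P|\le2N$, and $(a,P,b)$ is admissible.

The *arguments* of such an expression are $e$ in the first case, and the summaries in $P$ in the second. Let $G_{k+1}$ be the set of nonzero products of one or more members of $B_{k+1}$. By induction, both sequences of sets are increasing. Put $G=\bigcup_kG_k$.

**Lemma 9 (soundness).** Every member of $G$ is the summary of a full word.

*Proof.* We use induction on the construction. A concatenation of two full words is full, since a run in either factor extends through the other.

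For a limit $e^\omega b$, use $\omega$ copies of a full word with summary $e$. A given type at any point but the last lies on a run through finitely many initial copies. The rest of the word has the total summary $e^\omega b$, so this run extends to the end. Totality also covers the types at the last point. The other limit is symmetric.

For a shuffle, use a saturated mix and full words $u_p$. A given type in a block of colour $p$ lies on a run through that block (trivially so for a point block). The words to the left and right of the block have summaries $\mathrm{Sh}(a,P,p^-)$ and $\mathrm{Sh}(p^+,P,b)$. Both are total, so the run extends in both directions. Totality of $\mathrm{Sh}(a,P,b)$ covers the endpoints. ∎

**Lemma 10 (completeness).** For every full word $w$ there is $g\in G$ with $h(w)\le g$.

*Proof.* Let $w$ have domain $[0,1]$. For $s<t$, write $h(s,t)$ for the summary of $w|[s,t]$, which is total. Call $[s,t]$ *good* if $h(s,t)\le g$ for some $g\in G$. A concatenation of good segments is good.

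Put $s\sim t$ if every subsegment of the closed interval between $s$ and $t$ is good. This is an equivalence relation with convex classes. We show that it has only one class.

*The classes are closed.* Let $t$ be the supremum of a class and let $s<t$ lie in that class. By Ramsey's theorem there are $s<t_0<t_1<\cdots$ converging to $t$ such that all $h(t_i,t_j)$ with $i<j$ equal one summary $e$. This $e$ is idempotent.

Choose $g\in G$ with $e\le g$, and let $f$ be an idempotent power of the loop $g$. Then $f\in G$ and $e\le f$. With $b=w(t)$ we obtain

$$h(t_0,t)=e^\omega b\le f^\omega b.$$

So $f^\omega b$ is total and belongs to $G$. Thus $[t_0,t]$ is good, and so is $[s,t]$. As $s$ was arbitrary, $t$ belongs to the class. Infima are symmetric.

*There is only one class.* Suppose otherwise. The classes strictly between two given classes partition an open interval into singletons and segments. They are therefore ordered like ℝ.

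Colour each singleton class among them by its letter, and each segment class by some member of $G$ above its summary. Choose a nonempty open interval $J$ of these classes in which the fewest colours occur, and let $P$ be the set of those colours. Every colour of $P$ is dense in $J$. Only countably many classes are segments, so $P$ contains a letter and is a palette. Take $P'$ from Lemma 8.

Let $C<C'$ be classes in $J$, with colours $p$ and $q$. The classes between them form a $P$-mix. By (M) and Lemma 8,

$$h(\max C,\min C')\le\mathrm{Sh}(p^+,P,q^-)\le\mathrm{Sh}(p^+,P',q^-).$$

Every pair $p,q\in P$ arises in this way, so all the summaries on the right are total. Hence all the triples $(p^+,P',q^-)$ are admissible, and these summaries belong to $G$.

It follows that $[\max C,\min C']$ is good for all $C<C'$ in $J$. By concatenation, every segment contained in $\bigcup J$ is good. So $\bigcup J$ lies in a single class, a contradiction. ∎

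## 6. Bounding the depth

Counting summaries shows only that the sequence $(G_k)$ stabilises after $2^{O(N)}$ steps. We need a bound polynomial in $N$.

Let $\mathcal S^1$ be $\mathcal S$ with an identity adjoined. Write $s\preceq t$ if $s=xty$ for some $x,y\in\mathcal S^1$. This is Green's $\mathcal J$-preorder. Write $\approx$ for the associated equivalence and $\prec$ for the strict part. Put $L=(N+1)(N+2)/2$.

**Lemma 11.** Every chain $e_1\succ\dots\succ e_\ell$ of nonzero idempotents of $\mathcal S$ has $\ell\le L$.

*Proof.* Suppose that $e$ and $f$ are idempotent and $e=xfy$. Then $e'=fyexf$ is idempotent and satisfies $fe'=e'f=e'$. Also $xe'y=e$, so $e'\approx e$. Applying this successively along the chain, we may assume that $e_ie_j=e_{\max(i,j)}$ for all $i,j$. All the $e_i$ then have the same end letters, so their edge sets are distinct.

Represent a set $M\subseteq E$ by the following relation on $E\sqcup\{1\}$, where $1\varepsilon=\varepsilon$:

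$$\{(z,z\varepsilon): z\in E\sqcup\{1\},\ \varepsilon\in M,\ z\varepsilon\text{ is defined}\}.$$

This representation is multiplicative and injective, and it never gives the identity relation. Adjoining the identity gives a copy of $(\{1,\dots,\ell+1\},\max)$. Now apply Fact J with $d=N+1$. ∎

**Lemma 12.** Let $e\approx f$ be nonzero idempotents with $e=xfy$, where $x,y\in\mathcal S^1$. For all letters $a,b$:

1. $e^\omega b=x(f^\omega b)$ and $f^\omega b=fy(e^\omega b)$;
2. $a\,e^{\omega^*}=(a\,f^{\omega^*})y$ and $a\,f^{\omega^*}=(a\,e^{\omega^*})xf$;
3. $(a\,e^{\omega^*})(e^\omega b)=(a\,f^{\omega^*})(f^\omega b)$.

*Proof.* Put $g=fyxf$. Then $e=e^2=xgy$, so $f\preceq g$. Hence $f=ugv$ for some $u,v$ in the finite monoid $f\mathcal S^1f$, whose identity is $f$. In a finite monoid every factor of the identity is invertible. Therefore $g^k=f$ for some $k\ge1$, and (2) gives $g^\omega b=f^\omega b$.

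Since $e=(xf)(fy)$ and $g=(fy)(xf)$, claim 1 follows from (2). Claim 2 is its mirror image.

By claims 1 and 2, the left side of claim 3 equals

$$(a\,f^{\omega^*})\,yx\,(f^\omega b)=(a\,f^{\omega^*})\,g\,(f^\omega b).$$

Finally, $g(f^\omega b)=g(g^\omega b)=g^\omega b=f^\omega b$. ∎

**Proposition 13.** $G=G_{2L}$.

*Proof.* Suppose that $G_k\ne G_{k-1}$. We show that $k\le2L$.

Call $t$ an *$i$-factor* of a nonzero element $s$ if $s=xty$ with $x,y\in G_i\cup\{1\}$. This relation is transitive, and an $i$-factor is also a $j$-factor for $j\ge i$.

We choose $g_i\in B_i\setminus G_{i-1}$ for $i=k,k-1,\dots,1$, each with a fixed expression as a limit or shuffle. The element $g_k$ exists because $G_{k-1}$ is closed under nonzero products. Given $g_i$ with $i\ge2$, one of its arguments $s_i\in G_{i-1}$ lies outside $G_{i-2}$, since otherwise $g_i\in B_{i-1}$. Write $s_i$ as a product of members of $B_{i-1}$, and let $g_{i-1}$ be a factor outside $G_{i-2}$.

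Attach an idempotent $e_i\in G_i$ to each $g_i$. If $g_i$ is a limit, let $e_i$ be its argument. If $g_i=\mathrm{Sh}(a,P,b)$, let $e_i=\mathrm{Sh}(c,P,c)$ for some letter $c\in P$. By (2), (3) and admissibility:

- $e_i$ is an $i$-factor of $g_i$;
- for $i\ge2$, $s_i$ is an $i$-factor of $e_i$, and $g_{i-1}$ is an $(i-1)$-factor of $s_i$.

Consequently, for $i<j$, the element $e_i$ is a $(j-1)$-factor of $s_j$ and a $j$-factor of $e_j$. In particular $e_j\preceq e_i$.

We claim that $e_j\prec e_{j-2}$ for $3\le j\le k$. Suppose instead that $e=e_j$ and $f=e_{j-2}\in G_{j-2}$ satisfy $e\approx f$.

*Case 1: $g_j$ is a limit,* say $g_j=e^\omega b$. Here $e=s_j$, so $e=xfy$ with $x,y\in G_{j-1}\cup\{1\}$. By Lemma 12, $f^\omega b=fy\,g_j$. This is a product of total summaries, so it is total and belongs to $B_{j-1}$. Hence $g_j=x(f^\omega b)\in G_{j-1}$, a contradiction. The other limit is symmetric.

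*Case 2: $g_j=\mathrm{Sh}(a,P,b)$.* Here $e=xfy$ with $x,y\in G_j\cup\{1\}$. By (4) and admissibility, $a\,e^{\omega^*}$ and $e^\omega b$ are total. By Lemma 12, so are $a\,f^{\omega^*}$ and $f^\omega b$, which therefore belong to $B_{j-1}$. By (3), (4) and Lemma 12,

$$g_j=(a\,e^{\omega^*})(e^\omega b)=(a\,f^{\omega^*})(f^\omega b)\in G_{j-1},$$

again a contradiction.

Thus $e_1\succ e_3\succ e_5\succ\cdots$, and Lemma 11 gives $\lceil k/2\rceil\le L$. ∎

## 7. The algorithm

A letter or a summary can be stored in $O(N)$ bits.

**Lemma 14.** The summaries $s^\omega b$, $a\,s^{\omega^*}$ and $\mathrm{Sh}(a,P,b)$, for $|P|\le2N$, are computable in space $N^{O(1)}$.

*Proof.* We test each edge $\varepsilon$ whose end types belong to the required end letters. Each test is reduced to Fact R, using a propositional formula of size $N^{O(1)}$. All conditions below are asserted at every instant.

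For an edge $\delta=(\sigma,X,\tau)$ and a variable $\nu$, put

$$\mathrm{edge}_\delta(\nu)=\sigma\wedge\big(\neg\nu\,\mathsf U\,(\nu\wedge\tau)\big)\wedge\bigwedge_{l\in X}\big(\neg\nu\,\mathsf U\,(\neg\nu\wedge l)\big)\wedge\bigwedge_{l\notin X}\neg\big(\neg\nu\,\mathsf U\,(\neg\nu\wedge l)\big),$$

where $l$ ranges over literals. This says that there is a next $\nu$-point and that the labelling up to it has edge $\delta$.

*Common conditions.* Variables $\mathit{start}$ and $\mathit{end}$ each hold exactly once, in that order. Let $\mathit{in}$ abbreviate $(\top\,\mathsf S\,\mathit{start})\wedge(\top\,\mathsf U\,\mathit{end})$. For each $\mathsf U$-test require

$$(\mathit{start}\vee\mathit{in})\to\Big(\theta_i\leftrightarrow(\alpha_i\wedge\neg\mathit{end})\,\mathsf U\,\big(\beta_i\vee(\mathit{end}\wedge\alpha_i\wedge\theta_i)\big)\Big),$$

and for each $\mathsf S$-test require the mirror image. Also require $\mathit{start}\to\mathrm{edge}_\varepsilon(\mathit{end})$. Together these conditions say that the marked segment carries a run with edge $\varepsilon$.

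*Limits.* Let $M$ be the edge set of $s$. For $s^\omega b$, add a variable $\mu$ and the conditions

$$\mathit{start}\to\mu,\qquad \mu\to(\mathit{start}\vee\mathit{in})\wedge\bigvee_{\delta\in M}\mathrm{edge}_\delta(\mu),\qquad \mathit{in}\to(\neg\mu\,\mathsf S\,\mu).$$

The successive $\mu$-points from $\mathit{start}$ form an $\omega$-sequence. The last condition forces its supremum to be $\mathit{end}$. Each piece between consecutive marks has its edge in $M$. By Lemma 3, satisfiability implies that $\varepsilon$ is an edge of $s^\omega b$. Conversely, a run witnessing that edge gives a model once the boundaries of the copies are marked. The other limit is symmetric.

*Shuffles.* Add variables $\mathit{mid}$, $\mathit{right}$, and $v_p$ for $p\in P$. Exactly one of them holds at each $\mathit{in}$-point, and none holds elsewhere. Let $\mathit{left}$ be the disjunction of the $v_p$ for summaries $p$, and let $\mathit{pt}$ be the disjunction of the $v_c$ for letters $c$. Require:

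- $(\mathit{left}\vee\mathit{mid})\to(\mathit{mid}\,\mathsf U\,\mathit{right})$ and $(\mathit{mid}\vee\mathit{right})\to(\mathit{mid}\,\mathsf S\,\mathit{left})$;
- $(\mathit{pt}\vee\mathit{right})\to\neg(\neg v_p\,\mathsf U\,\top)$ for every $p\in P$;
- $v_c\to\bigvee_{\tau\in c}\tau$ for every letter $c\in P$;
- $v_p\to\bigvee_\delta\mathrm{edge}_\delta(\mathit{right})$ for every summary $p\in P$, where $\delta$ ranges over the edges of $p$.

The first item partitions the interior into singletons and segments. The second says that every colour is dense among these blocks, so they form a $P$-mix. The last two say that the run's type or edge on each block is permitted by its colour. By Lemma 3, satisfiability implies that $\varepsilon$ is an edge of $\mathrm{Sh}(a,P,b)$. Conversely, any run with edge $\varepsilon$ in any word $a\chi b$ gives a model once its blocks are marked. ∎

**Proof of Theorem 1.** By Lemmas 4, 9 and 10 and Proposition 13, $\varphi$ is satisfiable over ℝ exactly when some member of $G_{2L}$ has an accepting pair of end letters. We enumerate all triples $(a,M,b)$ and test membership recursively.

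To test membership in $B_{k+1}$, enumerate the possible limit and shuffle expressions. Each takes $O(N^2)$ bits. Check its arguments by calls to the test for $G_k$, and check membership of letters in $A$ with the oracle. Then use Lemma 14 to evaluate the expression and to check totality or admissibility.

Membership in $G_{k+1}$ is a reachability problem. The vertices are the triples $(a,M,b)$, the sources are the members of $B_{k+1}$, and a step is a nonzero right multiplication by a member of $B_{k+1}$. There are $2^{O(N)}$ vertices. Savitch's algorithm solves this problem in space $N^{O(1)}$, apart from its calls to the test for $B_{k+1}$.

Each level of the recursion therefore uses $N^{O(1)}$ space, and there are $2L=O(N^2)$ levels. Since $N=2^{O(|\varphi|^2)}$, the theorem follows. ∎

## 8. Proof of Theorem 2

**The oracle.** We recall the standard bounds for realisability (compare [4, 9, 10]). Name the $3m$ test formulas by fresh unary predicates. Then $\mathrm{real}_a$ becomes a defining sentence of polynomial size, together with one conjunct $\forall x\,\psi$ and at most $|T|$ conjuncts $\exists x\,\psi$, with each $\psi$ quantifier-free. The signature has polynomial size.

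*Monadic and one-variable fragments.* A satisfiable equality-free monadic sentence with $r$ predicates has a model of size at most $2^r$. Exhaustive search takes exponential space.

*Two-variable fragment.* As usual, predicates have arity at most two. Eliminate constants and put the defining sentence into Scott normal form. This adds polynomially many predicates. A satisfiable normal-form sentence with $r$ predicates and $k$ existential requirements has a model of size $O(k2^r)$ [7]. Here $r$ is polynomial and $k$ is exponential in $|\varphi|$, so exhaustive search again takes exponential space.

*Guarded fragment.* Put the defining sentence into Grädel's normal form [6], a polynomial-size conjunction of guarded $\forall$- and $\forall\exists$-sentences. Let $n$ bound its number of variables and constants. By the tree-model construction of [6], $\mathrm{real}_a$ is satisfiable exactly when there is a family of structures of size at most $n$ such that:

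- they agree on the nullary predicates and on the substructure named by the constants;
- each satisfies the universal conjuncts, and together they realise exactly the types in $a$;
- every guarded tuple that requires witnesses has a copy, isomorphic over the constants, with witnesses in some member.

There are doubly exponentially many structures of this size. For each choice of the common part, repeatedly delete structures that violate a universal or witness requirement, and then check that every type in $a$ is still realised. This takes doubly exponential time.

Theorem 1 now gives the upper bounds over ℝ. In the guarded case, an exponential-space computation makes at most doubly exponentially many steps and oracle calls, so the total time is doubly exponential.

**Other flows.** Fix a class $\mathcal K$ of linear orders defined by a first-order sentence, and let $q$ be a fresh nullary predicate. By Kamp's theorem [13], $\mathsf U$ and $\mathsf S$ are expressively complete for monadic first-order logic over ℝ. So a fixed propositional formula $\kappa$ says that the $q$-points form an order in $\mathcal K$.

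Obtain $\varphi^q$ by recursively replacing each $\alpha\,\mathsf U\,\beta$ with $(q\to\alpha)\,\mathsf U\,(q\wedge\beta)$, and likewise for $\mathsf S$. This translation has linear size and preserves each fragment. We claim that $\varphi$ is satisfiable over $\mathcal K$ exactly when $q\wedge\kappa\wedge\varphi^q$ is satisfiable over ℝ.

Given a real model, restrict it to the $q$-points. Conversely, view a model over $\mathcal K$ as a two-sorted structure. Take a countable elementary substructure containing an instant at which $\varphi$ holds. Embed its flow in ℝ, let $q$ mark the image, and interpret the other predicates arbitrarily at the remaining instants. This proves the claim.

The same Löwenheim–Skolem argument shows that satisfiability over ℚ coincides with satisfiability over dense orders without endpoints. This gives all the remaining upper bounds for the monodic fragments.

Every rooted K4.3-frame is a bounded morphic image of a strict linear order. So K4.3 × S5 is determined by products of strict linear orders with universal frames (see [4, 5]). It therefore translates into the one-variable fragment over all linear orders, and lies in EXPSPACE.

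**Lower bounds.** The EXPSPACE lower bounds, including that for K4.3 × S5, are the result of [10] quoted in the introduction. The guarded fragment is 2EXPTIME-hard without temporal operators [6]. ∎

## References

1. J. P. Burgess and Y. Gurevich. The decision problem for linear temporal logic. *Notre Dame J. Formal Logic* 26 (1985).
2. T. Colcombet and A. V. Sreejith. Limited set quantifiers over countable linear orderings. *ICALP* 2015.
3. S. Demri and P. A. Wałęga. Computational complexity of standpoint LTL. *ECAI* 2024.
4. D. Gabbay, A. Kurucz, F. Wolter and M. Zakharyaschev. *Many-Dimensional Modal Logics: Theory and Applications.* Elsevier, 2003.
5. D. Gabbay and V. Shehtman. Products of modal logics, part 1. *Logic J. IGPL* 6 (1998).
6. E. Grädel. On the restraining power of guards. *J. Symbolic Logic* 64 (1999).
7. E. Grädel, P. Kolaitis and M. Vardi. On the decision problem for two-variable first-order logic. *Bull. Symbolic Logic* 3 (1997).
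8. C. Hampson and A. Kurucz. Undecidable propositional bimodal logics and one-variable first-order linear temporal logics with counting. *ACM Trans. Comput. Logic* 16 (2015). arXiv:1407.1386.
9. I. Hodkinson. Complexity of monodic guarded fragments over linear and real time. *Ann. Pure Appl. Logic* 138 (2006), 94–125.
10. I. Hodkinson, R. Kontchakov, A. Kurucz, F. Wolter and M. Zakharyaschev. On the computational complexity of decidable fragments of first-order linear temporal logics. *TIME-ICTL* 2003, 91–98.
11. I. Hodkinson, F. Wolter and M. Zakharyaschev. Decidable fragments of first-order temporal logics. *Ann. Pure Appl. Logic* 106 (2000), 85–134.
12. I. Jecker. A Ramsey theorem for finite monoids. *STACS* 2021. arXiv:2101.05895.
13. H. Kamp. *Tense Logic and the Theory of Linear Order.* PhD thesis, UCLA, 1968.
14. H. Läuchli and J. Leonard. On the elementary theory of linear order. *Fund. Math.* 59 (1966).
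15. M. Reynolds. A decidable temporal logic of parallelism. *Notre Dame J. Formal Logic* 38 (1997).
16. M. Reynolds. The complexity of temporal logic over the reals. *Ann. Pure Appl. Logic* 161 (2010). arXiv:cs/9910012.
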